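\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of the John-Type Theorem for Dense Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the subset sums of $n$ integer vectors in the box
$[-N_1,N_1]\times\cdots\times[-N_d,N_d]$. Write $\Phi=N_1\cdots N_d$.
Chen, Hu, Mao, and Zhang recently proved that if $n\gg\sqrt{\Phi}$ and the
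vectors do not concentrate on a proper sublattice, then every lattice point
deep inside their zonotope is a subset sum.

We give a self-contained proof of about two pages. It covers the general form
of the theorem, with multisets, unequal side lengths and an arbitrary ambient
lattice. Apart from a standard rounding step, it uses one extremal choice,
Cramer's rule and the pigeonhole principle. It also lowers the loss in the
hypotheses and in the conclusion from $(d\log\Phi)^{O(d^2)}$ to
$(2d)^{O(d)}\log\Phi$.

From the same lemmas we recover their other two results, on long progressions
and on deciding dense instances in near-linear time.
\end{abstract}

\section{Introduction}

Let $A=\{a_1,\ldots,a_n\}$ be a set of integer vectors in a $d$-dimensional
box with side lengths of order $N_1,\ldots,N_d$, and let $\Phi=\prod_jN_j$.
The set $\cS(A)$ of subset sums of $A$ obeys two evident constraints. It lies
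in the lattice generated by $A$, and it lies in the zonotope
$\{\sum_ix_ia_i:0\le x_i\le1\}$. The dense subset sum problem asks how large
$n$ must be before these are essentially the only constraints.

For $d=1$ the answer is classical. Freiman~\cite{Fre93} and
S\'ark\"ozy~\cite{Sar94} found a progression of length $N$ among the subset
sums of any $C\sqrt{N\log N}$ distinct positive integers up to $N$, and
Szemer\'edi and Vu~\cite{SV06} removed the logarithm. Lev~\cite{Lev03} showed
that, in the absence of divisibility obstructions, the sums fill almost their
whole range. Such results underlie the algorithms of Galil and
Margalit~\cite{GM91} and of Bringmann and Wellnitz~\cite{BW21}.

For $d\ge2$, the analytic work of Freiman~\cite{Fre96}, Plagne~\cite{Pla99} and
Chaimovich~\cite{Cha91} needs $n\gg\Phi^{2/3}$ or more, and fills only an
ellipsoid around the center of the zonotope. Chen, Hu, Mao, and
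Zhang~\cite{CHMZ26} reached the threshold $\sqrt\Phi$ in every fixed dimension
and filled almost the entire zonotope. They call this a John-type theorem.

Their proof has several stages. A multidimensional version of an equal-sums
theorem of Erd\H{o}s and S\'ark\"ozy produces a progression with $d$
independent steps. Its gaps are filled by an induction over lattices that
combines Kneser's theorem with a densification lemma of Szemer\'edi and Vu.
The progression is then thinned at random, and Bernstein's inequality is
applied on every facet of the zonotope to show that the vectors used so far
can be spared. A rounding step completes the argument. This suggests a
question.

\begin{quote}
Can the John-type theorem be proved directly, without first building a
progression and then filling its gaps?
\end{quote}

We show that it can. Of the stages above, only the rounding step remains.

\subsection{Our Results}

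For readability, this subsection treats sets $A\subseteq[-N,N]^d$ that generate
$\Z^d$, with $d$ fixed and $N\ge2$. We put $m=C N^d\log N/n$, where $C$ is a
suitable constant depending on $d$. The formal statements, for multisets in
arbitrary boxes and lattices, appear in Sections~\ref{sec:john}
and~\ref{sec:alg}.

\paragraph{The John-Type Theorem}
Our main contribution is a short proof of the following result.

\begin{theorem}[Informal version of Theorem~\ref{thm:john}]\label{thm:informal}
Assume the following.
\begin{itemize}
\item (Spreadness) Every proper sublattice of $\Z^d$ misses at least $m$
vectors of $A$.
\item (Nondegeneracy) Every proper subspace of $\R^d$ misses at least $n'$
vectors of $A$, where $n'\ge m$.
\end{itemize}
Then $\cS(A)$ contains every integer point $\sum_ix_ia_i$ with
$m/n'\le x_i\le 1-m/n'$ for all $i$.
\end{theorem}

No separate density condition is needed, because $n\ge m$ already says that
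$n\ge\sqrt{CN^d\log N}$. This is the Freiman--S\'ark\"ozy threshold when
$d=1$. We do not remove the remaining logarithm.

The proof runs as follows. Give each vector a weight that measures its share of
the zonotope. Choose disjoint sets $R_1,R_2\subseteq A$ that maximize
$\log|\cS(R_1)|+\log|\cS(R_2)|$ minus a multiple of their total weight. These
sets are light, because the number of subset sums is only polynomial. By
maximality, translation by an unused vector barely moves $\cS(R_1)$ or
$\cS(R_2)$. A shortest-path argument writes every short lattice vector as a
light signed sum of unused vectors, so translation by a short lattice vector
barely moves them either. Each of the two sets therefore occupies most lattice
points of some box, and their sum occupies all lattice points of a box. This
box absorbs the error made in rounding a fractional solution.

\paragraph{Long Progressions and a Near-Linear-Time Algorithm}
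The other two theorems of~\cite{CHMZ26} follow from the same lemmas.

\begin{theorem}[Informal version of Theorem~\ref{thm:ap}]
Under the conditions of Theorem~\ref{thm:informal} with $n'=2m$, the set
$\cS(A)$ contains a translate of $\{0,1,\ldots,N\}^d$.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:alg}]
Drop spreadness, and assume nondegeneracy with $n'\ge m(\log N)^{C'}$ for a
suitable $C'=C'(d)$. For targets $\sum_ix_ia_i$ with
$2m/n'\le x_i\le1-2m/n'$, membership in $\cS(A)$ can be decided in randomized
time $n\cdot\poly(\log N)$.
\end{theorem}

\subsection{Other Related Work}

The closest earlier argument is that of Conlon, Fox, and Pham~\cite{CFP23}.
They grow a set of subset sums greedily and observe that, when growth is slow,
all unused elements are almost periods, and hence so are their iterated sums.
We borrow this idea. The subadditivity behind it goes back to Erd\H{o}s and
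Heilbronn~\cite{EH64} and Olson~\cite{Ols68}. Conlon, Fox, and Pham go on to
use Freiman's theorem, a stability preprocessing, a random partition and a
multidimensional form of a theorem of Lev. The recent subset sum algorithms of
Chen, Mao, and Zhang~\cite{CMZ26} and of Jin and Mao~\cite{JM26} obtain filled
zonotopes from the resulting structure theorem. We use neither that theorem nor
those tools.

The passage from a filled box to a filled zonotope is
from~\cite[Lemmas~30 and~31]{CHMZ26}. It rests on Shapley--Folkman rounding,
and we reprove it as Lemma~\ref{lem:round}. Bases of maximum determinant are
the barycentric spanners of Awerbuch and Kleinberg~\cite{AK08}. Removing such
small representative sets repeatedly, in order to bound the influence of the
remaining points, is a device of Varadarajan and Xiao~\cite{VX12}. Our
shortest-path count is the usual bound on the diameter of a graph in terms of
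its minimum degree; see~\cite{EPPT89}. What we add is the weighted estimate of
Lemma~\ref{lem:light} and the extremal pair of Lemma~\ref{lem:box}, which
produce the box and bound its cost at the same time.

On the algorithmic side, the reduction to a modular problem follows the plan
of~\cite{GM91,BW21,CHMZ26}, and sampling to avoid exceptional vectors also
appears in~\cite{CHMZ26}. We solve the modular problem with the hashing method
of Axiotis et al.~\cite{ABB21}.

\section{Preliminaries}

\subsection{Notation}

We write $\log$ for $\log_2$. Fix $d\ge1$ and $N_1,\ldots,N_d\ge1$, and let
\[
K:=[-N_1,N_1]\times\cdots\times[-N_d,N_d],\qquad \Phi:=N_1\cdots N_d.
\]
Every multiset below consists of vectors from $K\cap\Z^d$. Copies of a vector
count as different elements when we speak of subsets, disjointness or
cardinality. For a multiset $A$, let $\sigma(A)$ be its sum, $\cS(A)$ its set
of subset sums, $\cL(A)$ the lattice it generates, and $\mu(A)$ its largest
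multiplicity. Its centered zonotope is
\[
\cP(A):=\Big\{\sum_{a\in A}x_aa:|x_a|\le\tfrac12\Big\},
\]
so that $\cS(A)\subseteq\cP(A)+\sigma(A)/2$. For a convex set $X$, we denote by
$cX$ its dilate by $c$.

\begin{definition}\label{def:main}
Let $A$ be a multiset that spans $\R^d$, and let $k>0$. We call $A$
\begin{itemize}
\item \emph{$k$-spread} if $|A\setminus\Lambda|\ge k$ for every lattice
$\Lambda\subsetneq\cL(A)$;
\item \emph{$k$-nondegenerate} if $|A\setminus V|\ge k$ for every subspace
$V\subsetneq\R^d$.
\end{itemize}
\end{definition}

Note that $k$-nondegeneracy implies $k\le|A|$. For a spanning multiset $A$ we
always write $n:=|A|$, $Z:=\cL(A)$ and $\mu:=\mu(A)$, and we set
\[
h:=\frac{\mu\Phi}{n\det Z},\qquad
W:=80d^3(3\sqrt d)^d\,h,\qquad
T:=4^{d+1}W,\qquad
m:=C_d\,h\log(2\Phi).
\]
Here $C_d=(2d)^{O(d)}$ depends only on $d$ and is large enough that
\begin{equation}\label{eq:m}
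m\ge16dT\log(8dT\Phi).
\end{equation}
Such a constant exists because $h\le\Phi$. When several multisets are in play,
we write $W(A)$ and $m(A)$.

\subsection{Three Elementary Facts}

\begin{fact}\label{fact:cramer}
Let $B\subseteq K$ be a basis of $\R^d$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The $B$-coordinates of any $x\in K$ are at most $d^{d/2}\Phi/|\det B|$ in
absolute value.
\item If $B$ maximizes $|\det B|$ among the $d$-element subsets of a multiset
$U$, then the $B$-coordinates of any element of $U$ lie in $[-1,1]$.
\end{enumerate}
\end{fact}
\begin{proof}
Both parts follow from Cramer's rule. For (i), Hadamard's inequality bounds the
determinant of any $d$ vectors of $K$ by $d^{d/2}\Phi$.
\end{proof}

For a finite nonempty set $S\subseteq\Z^d$, let $\lambda_S(x)$ be the fraction
of points $y\in S$ with $y+x\notin S$.

\begin{fact}\label{fact:sub}
$\lambda_S(-x)=\lambda_S(x)$ and
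$\lambda_S(x+x')\le\lambda_S(x)+\lambda_S(x')$.
\end{fact}
\begin{proof}
We have $2|S|\lambda_S(x)=|(S+x)\mathbin\triangle S|$, and the size of the
symmetric difference is a translation-invariant metric.
\end{proof}

\begin{fact}\label{fact:size}
If $\beta\ge1$ and $|R|\le x\le\beta\log|\cS(R)|$, then
$x\le2d\beta\log(4d\beta\Phi)$.
\end{fact}
\begin{proof}
We may assume $R\ne\emptyset$. Put $X:=2\Phi x$. Then
$|\cS(R)|\le\prod_j(|R|N_j+1)\le X^d$, so $x\le d\beta\log X$. Since
$\log X\le2\sqrt X$, this gives $\sqrt X\le4d\beta\Phi$. Substitute this bound
back into $x\le d\beta\log X$.
\end{proof}

\subsection{Rounding in Zonotopes}

\begin{lemma}\label{lem:round}
Let $0\le\eps\le1$, and let $R\subseteq A$ satisfy
$\cP(R)\subseteq\frac\eps2\cP(A)$. For every
$t\in(1-\eps)\cP(A)+\sigma(A)/2$ and every $y\in\cS(R)$, there is
$u\in\cS(A\setminus R)$ with $t-y-u\in dK$.
\end{lemma}
\begin{proof}
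Let $U:=A\setminus R$. The support function of $\cP(X)$ is
$f_X(v)=\frac12\sum_{a\in X}|a\cdot v|$. Thus $f_A=f_U+f_R$ and
$2f_R\le\eps f_A$. For every $v\in\R^d$,
\[
\Big(t-y-\frac{\sigma(U)}2\Big)\cdot v
=\Big(t-\frac{\sigma(A)}2\Big)\cdot v-\Big(y-\frac{\sigma(R)}2\Big)\cdot v
\le(1-\eps)f_A(v)+f_R(v)\le f_U(v).
\]
Hence $t-y\in\cP(U)+\sigma(U)/2$. In other words, the polytope
$\{x\in[0,1]^U:\sum_ax_aa=t-y\}$ is nonempty. A vertex of it has at most $d$
fractional coordinates, and rounding these down gives $u$.
\end{proof}

\section{A Filled Box in Dense Subset Sums}\label{sec:box}

Throughout this section $A$ is $n'$-nondegenerate. We find a small part of $A$
whose subset sums contain all lattice points of a translate of $dK$. The part
must be small in two senses. It must have few elements, so that removing it
from a spread multiset does not change the lattice. It must also have a small
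zonotope, so that Lemma~\ref{lem:round} applies. One weight controls both. Let
$\|\cdot\|$ be the norm with unit ball $2\cP(A)$, and define
\[
w(x):=1+n'\|x\|,\qquad w(R):=\sum_{a\in R}w(a).
\]
The segment $[-a/2,a/2]$ lies in $\|a\|\cP(A)$. Hence every $R\subseteq A$
satisfies
\begin{equation}\label{eq:weight}
|R|\le w(R)\qquad\text{and}\qquad\cP(R)\subseteq\frac{w(R)}{n'}\,\cP(A).
\end{equation}

\subsection{Light Representations of Short Vectors}

We first solve an easier problem, in which vectors may be negated and reused.

\begin{lemma}\label{lem:light}
Let $U\subseteq A$ with $|A\setminus U|\le n'/4$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Every $x\in K$ has $w(x)\le W$. In particular, $W\ge1$.
\item Every $x\in\cL(U)\cap2dK$ can be written as $\sum_{a\in U}z_aa$ with
$z_a\in\Z$ and $\sum_{a\in U}|z_a|w(a)\le W$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{A light basis.} Let $r:=\lceil n'/(4d)\rceil$ and $U_1:=U$. For
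$i=1,\ldots,r$, let $B_i$ be a $d$-element subset of $U_i$ of maximum absolute
determinant, and let $U_{i+1}:=U_i\setminus B_i$. For $i\le r$ we have
$|A\setminus U_i|\le n'/4+d(r-1)<n'/2$. So $U_i$ spans $\R^d$, each $B_i$ is a
basis, and $|U_r|\ge n/2$. Put $B:=B_r$.

By Fact~\ref{fact:cramer}(ii), a vector $b\in B$ is a combination of each of
the disjoint bases $B_1,\ldots,B_r$ with coefficients in $[-1,1]$. Adding these
$r$ expressions gives $rb\in2\cP(A)$, so $\|b\|\le1/r\le4d/n'$. By
Fact~\ref{fact:cramer}(i), the $B$-coordinates of any $x\in K$ are at most
$M:=d^{d/2}\Phi/|\det B|$ in absolute value, and $M\ge1$. Therefore
\begin{equation}\label{eq:wb}
w(b)\le5d\quad(b\in B),\qquad\qquad w(x)\le5d^2M\quad(x\in K).
\end{equation}

\emph{Many residues.} The group $G:=\cL(U)/\cL(B)$ has order at most
$|\det B|/\det Z$. Let $D\subseteq G$ be the image of $U\cup(-U)\cup\{0\}$, and
let $q:=|G|/|D|\ge1$. The elements of $U_r$ have $B$-coordinates in $[-1,1]$,
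so at most $3^d\mu$ of them lie in any one coset of $\cL(B)$. Hence
$|D|\ge n/(2\cdot3^d\mu)$, and
\begin{equation}\label{eq:qM}
qM\le\frac{|\det B|}{\det Z}\cdot\frac{2\cdot3^d\mu}{n}\cdot
\frac{d^{d/2}\Phi}{|\det B|}=\frac{W}{40d^3}.
\end{equation}
Together with~\eqref{eq:wb}, this proves (i).

\emph{A shortest path.} Let $x\in\cL(U)\cap2dK$. Write its image in $G$ as a
sum of $k$ elements of $D$ with $k$ minimal, and let $p_0,\ldots,p_k$ be the
partial sums. The sets $p_0+D,\ p_3+D,\ p_6+D,\ldots$ are pairwise disjoint,
since otherwise a block of at least three terms could be replaced by two. There
are more than $k/3$ of these sets, so $k<3q$. Lifting to $\cL(U)$, we get
\[
x=\pm a_1\pm\cdots\pm a_k+\sum_{b\in B}z_bb,\qquad a_i\in U,\quad z_b\in\Z.
\]
The last sum lies in $(2d+k)K\subseteq5dqK$, so $|z_b|\le5dqM$.
By~\eqref{eq:wb} and~\eqref{eq:qM}, the total weight of this representation is
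at most
\[
3q\cdot5d^2M+d\cdot5dqM\cdot5d\le40d^3qM\le W.\qedhere
\]
\end{proof}

\subsection{From Almost Periods to a Filled Box}

An extremal choice now converts these representations into subset sums.

\begin{lemma}\label{lem:box}
If $n'\ge m$, then there are $R\subseteq A$ with $w(R)\le m/4$ and
$y\in\cS(R)$ such that
\[
y+\big(\cL(A\setminus R)\cap dK\big)\subseteq\cS(R).
\]
\end{lemma}
\begin{proof}
Among all pairs of disjoint subsets $R_1,R_2\subseteq A$, choose one that
maximizes
\[
\log|\cS(R_1)|+\log|\cS(R_2)|-\frac{w(R_1)+w(R_2)}{T}.
\]
Let $S_i:=\cS(R_i)$, $R:=R_1\cup R_2$ and $U:=A\setminus R$. Comparison with
the empty pair gives $w(R)\le2T\log|\cS(R)|$. By Fact~\ref{fact:size}
and~\eqref{eq:m}, it follows that $w(R)\le m/4$. In particular $|R|\le n'/4$,
so Lemma~\ref{lem:light} applies to $U$.

Adding an element $a\in U$ to $R_i$ multiplies $|S_i|$ by
$1+\lambda_{S_i}(a)$. Since $\lambda\le\log(1+\lambda)$ on $[0,1]$, maximality
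gives $\lambda_{S_i}(a)\le w(a)/T$. Let
\[
Q:=\cL(U)\cap dK,\qquad Q':=\cL(U)\cap2dK.
\]
By Lemma~\ref{lem:light}(ii) and Fact~\ref{fact:sub}, every $x\in Q'$ satisfies
$\lambda_{S_i}(x)\le W/T=4^{-d-1}$. Also $|Q'|\le4^d|Q|$. Indeed, cut $2dK$
into $4^d$ equal boxes; two points of $Q'$ in the same box differ by a point of
$Q$. Averaging over $S_i$, we find $y_i\in S_i$ with
\[
|\{x\in Q':y_i+x\notin S_i\}|\le4^{-d-1}|Q'|\le|Q|/4\qquad(i=1,2).
\]

Fix $v\in Q$. For each $x\in Q$, both $x$ and $v-x$ belong to $Q'$. So at most
$|Q|/4$ points $x\in Q$ have $y_1+x\notin S_1$, and at most $|Q|/4$ have
$y_2+v-x\notin S_2$. Any other $x\in Q$ shows that
$y_1+y_2+v\in S_1+S_2=\cS(R)$. Take $y:=y_1+y_2$.
\end{proof}

\section{Filled Zonotopes and Long Progressions}\label{sec:john}

\subsection{The John-Type Theorem}

The main theorem is now immediate from Lemmas~\ref{lem:round}
and~\ref{lem:box}.

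\begin{theorem}\label{thm:john}
Let $A$ be a multiset of $n$ integer vectors in $K$ that generates a
full-dimensional lattice $Z$, and let
\[
m=C_d\cdot\frac{\mu(A)\,\Phi\log(2\Phi)}{n\det Z},\qquad C_d=(2d)^{O(d)}.
\]
Suppose that $A$ is $m$-spread and $n'$-nondegenerate, where $n'\ge m$. Then,
with $\eps:=m/n'$,
\[
Z\cap\Big((1-\eps)\cP(A)+\frac{\sigma(A)}2\Big)\subseteq\cS(A)
\subseteq Z\cap\Big(\cP(A)+\frac{\sigma(A)}2\Big).
\]
\end{theorem}
\begin{proof}
The second inclusion is trivial. For the first, take $R$ and $y$ from
Lemma~\ref{lem:box}. By~\eqref{eq:weight}, we have $|R|<m$ and
$\cP(R)\subseteq\frac\eps2\cP(A)$. Spreadness then forces
$\cL(A\setminus R)=Z$. Given $t$ in the left-hand set, Lemma~\ref{lem:round}
provides $u\in\cS(A\setminus R)$ with $t-y-u\in Z\cap dK$. Hence
$t-u\in\cS(R)$, and so $t\in\cS(A)$.
\end{proof}

To compare with~\cite{CHMZ26}, let $L:=(d\log\Phi)^{C_0d^2}$. The formal
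version of their Theorem~2, stated in their Section~6, assumes that $\Phi$ is
large, that $n\ge L\sqrt{\mu\Phi/\det Z}$, and that $A$ is $Lh$-spread and
$n'$-nondegenerate with $n'\ge Lh$. It concludes the same inclusions with
$\eps\le Lh/n'$. For $\Phi\ge4$ and a large absolute constant $C_0$ we have
$m\le Lh$. So Theorem~\ref{thm:john} implies their theorem for every $d$.

\subsection{Long Progressions}

Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$.

\begin{theorem}\label{thm:ap}
Let $s:=\det Z$. If $A$ is $m$-spread and $2sm$-nondegenerate, then for some
$v_0\in Z$,
\[
\cS(A)\supseteq v_0+\{z_1se_1+\cdots+z_dse_d:z_j\in\Z,\ 0\le z_j\le N_j\}.
\]
\end{theorem}
\begin{proof}
Take $n':=2sm$. Lemma~\ref{lem:round} with $R=\emptyset$ gives $v_0\in\cS(A)$
with $v_0-\sigma(A)/2\in dK$. Let $v$ be a point of the progression. Then
$v\in Z$, because the group $\Z^d/Z$ has order $s$. Moreover
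$v-\sigma(A)/2\in(d+s)K$. Lemma~\ref{lem:light}(i) and~\eqref{eq:m} give
\[
\|v-\sigma(A)/2\|\le\frac{(d+s)W}{2sm}\le\frac{dW}{m}\le\frac14 .
\]
Thus $v\in\frac12\cP(A)+\sigma(A)/2$. Since $m/n'\le\frac12$,
Theorem~\ref{thm:john} applies.
\end{proof}

The formal version of~\cite[Theorem~1]{CHMZ26} assumes $Lh$-spreadness and
$Lsh$-nondegeneracy, so it is contained in Theorem~\ref{thm:ap}.

\section{A Near-Linear-Time Algorithm}\label{sec:alg}

Nothing in this section is needed for the theorems above. We show that without
spreadness, the only additional obstruction is a congruence modulo some lattice
$\Gamma$. The algorithm never computes $\Gamma$. Any sublattice of $\Gamma$
serves equally well, and a random sample of $A$ generates one of small index.

\subsection{Reducing to a Congruence}

\begin{lemma}\label{lem:modular}
Let $A$ be $n'$-nondegenerate with $n'\ge4m$, and let $\eps:=4m/n'$. There is
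$E\subseteq A$ with $|E|\le m$ such that $\Gamma:=\cL(A\setminus E)$ has the
following property. If $t\in(1-\eps)\cP(A)+\sigma(A)/2$ and
$t\in\cS(A)+\Gamma$, then $t\in\cS(A)$.
\end{lemma}
\begin{proof}
Let $A_0:=A$. In round $i\ge0$, apply Lemma~\ref{lem:box} to $A_i$ with $n'/2$
in place of $n'$. Call the output $R_i,y_i$, and let
$A_{i+1}:=A_i\setminus R_i$. Stop after the first round $j$ with
$\cL(A_{j+1})=\cL(A_j)$.

We check by induction that the lemma applies in round $i$ and that
\begin{equation}\label{eq:rounds}
|R_i|\le2^{-i-1}m,\qquad \cP(R_i)\subseteq2^{-i}\frac m{n'}\cP(A).
\end{equation}
The earlier rounds removed at most $m\le n'/2$ elements. So $A_i$ is
$(n'/2)$-nondegenerate and $|A_i|\ge n/2$. Each earlier round at least doubled
the determinant of the lattice. Hence $m(A_i)\le2^{1-i}m\le n'/2$. Now
Lemma~\ref{lem:box} and~\eqref{eq:weight}, applied to $A_i$,
give~\eqref{eq:rounds}.

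Let $E:=R_0\cup\cdots\cup R_j$. Then $|E|\le m$,
$\cP(E)\subseteq\frac\eps2\cP(A)$ and $\Gamma=\cL(A_j)$. Let $t$ be as in the
statement. As $A_j\subseteq\Gamma$, we have $t\in p+\Gamma$ for some
$p\in\cS(A\setminus A_j)$. Apply Lemma~\ref{lem:round} to $E$ and
$p+y_j\in\cS(E)$. It gives $u\in\cS(A\setminus E)$ with $t-p-y_j-u\in dK$. This
vector also lies in $\Gamma$, so $t-p-u\in\cS(R_j)$. The multisets
$A\setminus A_j$, $R_j$ and $A\setminus E$ are disjoint, and therefore
$t\in\cS(A)$.
\end{proof}

\subsection{Sampling a Sublattice}

Let $\eta:=2d\log(4d\Phi)$ and $g:=128\eta m$.

\begin{lemma}\label{lem:sample}
Let $A$ be $n'$-nondegenerate with $n'\ge2g$, and let $\Gamma$ be as in
Lemma~\ref{lem:modular}. Let $\Lambda$ be the lattice generated by
$k:=\lfloor n/(8m)\rfloor$ independent uniform samples from $A$. With
probability at least $3/4$,
\[
\Lambda\subseteq\Gamma,\qquad|A\setminus\Lambda|\le g,\qquad[Z:\Lambda]\le2W.
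\]
\end{lemma}
\begin{proof}
With probability at least $7/8$ no sample lies in $E$, and then
$\Lambda\subseteq\Gamma$.

Let $\Lambda_i$ be generated by the first $i$ samples, and let $\pi_i$ be the
expectation of $|A\setminus\Lambda_i|/n$. The samples that enlarge the lattice
have pairwise distinct subset sums. By Fact~\ref{fact:size} with $\beta=1$,
there are at most $\eta$ of them. Their expected number is
$\pi_0+\cdots+\pi_{k-1}\ge k\pi_k$. Since $k\ge n/(16m)$, we get
$n\pi_k\le16\eta m$. By Markov's inequality, $|A\setminus\Lambda|\le g$ with
probability at least $7/8$.

In that event $A\cap\Lambda$ spans $\R^d$, generates $\Lambda$, and has at
least $n/2$ elements. Every spanning multiset is $1$-nondegenerate, so
Lemma~\ref{lem:light}(i) gives $1\le W(A\cap\Lambda)\le2W/[Z:\Lambda]$.
\end{proof}

\subsection{Subset Sums in a Finite Group}

The next lemma carries the method of~\cite{ABB21} over to products of cyclic
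groups.

\begin{lemma}\label{lem:hash}
Let $G=\Z_{q_1}\times\cdots\times\Z_{q_d}$ have order $\ell$, and let
$\mathbb F$ be a finite field. The subset sums of at most $g$ elements of $G$
can be computed with $(g+\ell)\cdot O(\log2\ell)^{d+1}$ operations on indices
and elements of $\mathbb F$. The error probability is
$O((g+\ell)\ell\log(2\ell)/|\mathbb F|)$.
\end{lemma}
\begin{proof}
Identify $G$ with $\prod_j\{0,\ldots,q_j-1\}$, and draw $\xi_1,\ldots,\xi_d$
independently and uniformly from $\mathbb F\setminus\{0\}$. The fingerprint of
$X\subseteq G$ is $\sum_{x\in X}\prod_j\xi_j^{x_j}$. By the Schwartz--Zippel
lemma, two fixed distinct sets have equal fingerprints with probability at most
$\ell/(|\mathbb F|-1)$.

We process the elements one at a time, keeping the current set $S$ of sums in a
$d$-dimensional segment tree. An insertion costs $O(\log2\ell)^d$ operations,
and so does finding the fingerprint of $S\cap I$ for a box $I$. Let $a$ be the
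next element. The set $I-a$ splits into at most $2^d$ boxes, on each of which
adding $a$ is an ordinary translation. A translation multiplies a fingerprint
by a monomial, which we read from tables of powers. So $2^d$ queries give the
fingerprint of $(S+a)\cap I$.

Starting from $I=G$, recursively halve every box on which the fingerprints of
$S$ and $S+a$ differ. This lists $(S+a)\mathbin\triangle S$ with one initial
comparison and $O(\log2\ell)$ comparisons per listed point. Exactly half of the
listed points are new sums, and we then insert these. An error-free run
therefore makes $O((g+\ell)\log2\ell)$ comparisons, and they do not depend on
$\xi$. Take a union bound over them, and cut off any run that makes more.
\end{proof}

\subsection{The Algorithm}

We use two standard subroutines. The Hermite normal form of $n$ vectors from
$K$ can be computed in time $n\cdot\poly(d,\log2\Phi)$~\cite{SL96}. The Smith
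normal form of a nonsingular integer matrix, together with its transformation
matrices, can be computed in polynomial time~\cite{KB79}.

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ with the following property. Let $A$ be
$n'$-nondegenerate with $n'\ge(2d\log2\Phi)^{Cd}h$, and let $\eps:=4m/n'$.
Given an integer point $t\in(1-\eps)\cP(A)+\sigma(A)/2$, one can decide whether
$t\in\cS(A)$ in time $n\cdot\poly(d,\log(2n\Phi))$, with error probability at
most $\Phi^{-d}$.
\end{theorem}
\begin{proof}
For large $C$ we have $n'\ge2g$. Compute $\mu$ and $Z$, and reject if
$t\notin Z$. Then perform $\lceil d\log2\Phi\rceil$ independent trials. In each
trial, sample $\Lambda$ as in Lemma~\ref{lem:sample}. If
$|A\setminus\Lambda|\le g$ and $[Z:\Lambda]\le2W$, use the Smith normal form to
write $Z/\Lambda$ as a product of $d$ cyclic groups. Apply Lemma~\ref{lem:hash}
to $A\setminus\Lambda$, and reject if $t\notin\cS(A)+\Lambda$. Accept if no
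trial rejects.

Since $h\le\Phi$, a field of size $(2d\Phi)^{O(d)}$ keeps the total probability
of a hashing error below $\Phi^{-d}/2$. Apart from such errors, a subset sum is
never rejected. If $t\in Z\setminus\cS(A)$, then $t\notin\cS(A)+\Gamma$ by
Lemma~\ref{lem:modular}. Each trial then rejects with probability at least
$3/4$ by Lemma~\ref{lem:sample}. This gives the error bound.

A call to Lemma~\ref{lem:hash} takes
$(g+2W)\cdot O(\log4W)^{d+1}\le(2d\log2\Phi)^{O(d)}h$ operations. For large $C$
this is at most $n'\le n$. All other work takes time
$n\cdot\poly(d,\log(2n\Phi))$.
\end{proof}

The formal version of~\cite[Theorem~3]{CHMZ26} assumes $n'\ge Lh$ and allows
$\eps=Lh/n'$, so it follows from Theorem~\ref{thm:alg}.

\begin{thebibliography}{CHMZ26}

\bibitem[ABB+21]{ABB21}
K.~Axiotis, A.~Backurs, K.~Bringmann, C.~Jin, V.~Nakos, C.~Tzamos, and H.~Wu.
Fast and simple modular subset sum. In \emph{SOSA}, 2021.

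\bibitem[AK08]{AK08}
B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing.
\emph{J. Comput. System Sci.}, 74, 2008.

\bibitem[BW21]{BW21}
K.~Bringmann and P.~Wellnitz. On near-linear-time algorithms for dense subset
sum. In \emph{SODA}, 2021.

\bibitem[CFP23]{CFP23}
D.~Conlon, J.~Fox, and H.~T. Pham. Homogeneous structures in subset sums and
non-averaging sets. arXiv:2311.01416, 2023.

\bibitem[Cha91]{Cha91}
M.~Chaimovich. On solving dense $n$-dimensional subset-sum problems.
\emph{Congr. Numer.}, 84, 1991.

\bibitem[CHMZ26]{CHMZ26}
L.~Chen, T.~Hu, Y.~Mao, and G.~Zhang. Dense subset sum in multi-dimension.
arXiv:2607.10343, 2026.

\bibitem[CMZ26]{CMZ26}
L.~Chen, Y.~Mao, and G.~Zhang. Subset sum and integer programming feasibility
test in near-optimal time. arXiv:2610.12953, 2026.

\bibitem[EH64]{EH64}
P.~Erd\H{o}s and H.~Heilbronn. On the addition of residue classes mod $p$.
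\emph{Acta Arith.}, 9, 1964.

\bibitem[EPPT89]{EPPT89}
P.~Erd\H{o}s, J.~Pach, R.~Pollack, and Z.~Tuza. Radius, diameter, and minimum
degree. \emph{J. Combin. Theory Ser. B}, 47, 1989.

\bibitem[Fre93]{Fre93}
G.~A. Freiman. New analytical results in subset-sum problem.
\emph{Discrete Math.}, 114, 1993.

\bibitem[Fre96]{Fre96}
G.~A. Freiman. On solvability of a system of two Boolean linear equations. In
\emph{Number Theory: New York Seminar 1991--1995}. Springer, 1996.

\bibitem[GM91]{GM91}
Z.~Galil and O.~Margalit. An almost linear-time algorithm for the dense
subset-sum problem. \emph{SIAM J. Comput.}, 20, 1991.

\bibitem[JM26]{JM26}
C.~Jin and X.~Mao. Subset sum in almost-linear time. arXiv:2610.20742, 2026.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and
Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.}, 8, 1979.

\bibitem[Lev03]{Lev03}
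V.~F. Lev. Blocks and progressions in subset sum sets. \emph{Acta Arith.}, 106,
2003.

\bibitem[Ols68]{Ols68}
J.~E. Olson. An addition theorem modulo $p$. \emph{J. Combin. Theory}, 5, 1968.

\bibitem[Pla99]{Pla99}
A.~Plagne. On the two-dimensional subset sum problem. \emph{Ast\'erisque}, 258,
1999.

\bibitem[S\'ar94]{Sar94}
A.~S\'ark\"ozy. Finite addition theorems, II. \emph{J. Number Theory}, 48,
1994.

\bibitem[SL96]{SL96}
A.~Storjohann and G.~Labahn. Asymptotically fast computation of Hermite normal
forms of integer matrices. In \emph{ISSAC}, 1996.

\bibitem[SV06]{SV06}
E.~Szemer\'edi and V.~H. Vu. Finite and infinite arithmetic progressions in
sumsets. \emph{Ann. of Math.}, 163, 2006.

\bibitem[VX12]{VX12}
K.~Varadarajan and X.~Xiao. A near-linear algorithm for projective clustering
integer points. In \emph{SODA}, 2012.

\end{thebibliography}
\end{document}
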